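\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{prb}{Problem}
\newtheorem*{qst}{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\setlist[enumerate]{label=\normalfont(\alph*),ref=(\alph*),itemsep=2pt}

\title{Sparsest graphs of bounded fault diameter\\
and an asymptotic solution to the\\ one-fault Murty--Vijayan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

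\begin{abstract}
In 1964, Murty and Vijayan asked for the least number of edges in an $n$-vertex graph which has diameter at most~$d$, and diameter at most~$D$ after any $s$ vertices (or any $s$ edges) are deleted. We write this number as $(s+1)n/2+n/\rho$ and estimate~$\rho$ for all $d$, $D$ and~$s$, when $n$ is large.

For one failing vertex, the answer is known when $D\geq 2d-2$, and it is given by parallel paths between two hubs. We solve the remaining range asymptotically by showing that $\rho\sim\min\{d,2D/3\}$ as $d\to\infty$, whereas parallel paths give at most $D/2$. More precisely, $\rho=d-\sqrt{8(2d-D)}+O(1)$ for $3d/2+\sqrt d\leq D\leq 2d$, and $\rho=2D/3-\Theta(\sqrt D)$ for smaller~$D$.

For $s\geq2$, we show that $\rho$ has order $s^{\floor{d/2}}$ for every $D\geq d$, and we find the sharp constant when both $d$ and $D-d$ tend to infinity.
\end{abstract}

\tableofcontents

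\section{Introduction}

\subsection{The problem of Murty and Vijayan}
How few links can a network have if its sites are to be close to each other, and are to stay reasonably close after some sites or links have failed? The question was raised by Murty and Vijayan~\cite{MV}. It is treated in Chapter~IV of Bollob\'as's book~\cite{EGT} and in the surveys \cite{BB,Chung}. In what follows, $d$, $D$ and $s$ are integers with $2\leq d\leq D$ and $s\geq1$.

\begin{dfn}[Tolerance]
A graph is \emph{vertex-tolerant} with parameters $(d,D,s)$ if its diameter is at most~$d$, and the deletion of any set of at most $s$ vertices leaves a graph of diameter at most~$D$. \emph{Edge-tolerant} graphs are defined in the same way, with edges deleted instead of vertices.
\end{dfn}

\begin{prb}
Determine $f_V(n,d,D,s)$ and $f_E(n,d,D,s)$, the least number of edges in a vertex-tolerant and in an edge-tolerant graph on $n$ vertices.
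\end{prb}

We call a graph which attains the minimum \emph{optimal}. A large tolerant graph has minimum degree at least $s+1$, so it needs $(s+1)n/2$ edges whatever $d$ and $D$ are. The problem is to find out how many more are needed.

\begin{dfn}[Excess and yield]
A tolerant graph $G$ with $n$ vertices and $m$ edges has \emph{excess} $m-(s+1)n/2$. Its \emph{yield} $\rho(G)$ is $n$ divided by the excess. The yields of the optimal graphs are denoted by $\rho_V$ and~$\rho_E$, so that
\[
f_V=\frac{(s+1)n}{2}+\frac{n}{\rho_V}\qquad\text{and}\qquad f_E=\frac{(s+1)n}{2}+\frac{n}{\rho_E}\,.
\]
\end{dfn}

The most studied case is that of one failing vertex. Here the basic construction is a \emph{theta graph}, in which two adjacent hubs are joined by many paths with $q$ interior vertices each. Its diameter is $q+1$, which becomes $2q$ when a hub is deleted. The best yield of a large theta graph is therefore
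\begin{equation}
\label{theta}
\min\{d-1,\floor{D/2}\}+o(1)\,.
\end{equation}
Bollob\'as~\cite{B68} showed that $\rho_V\to d-1$ when $D\geq2d-1$. Enomoto and Usami~\cite{EU} later proved the exact result that a 2-connected graph of order $n$ and diameter $d\geq2$ has at least $(dn-2d-1)/(d-1)$ edges. Hence
\begin{equation}
\label{known}
\rho_V=d-1+o(1)\qquad\text{if } s=1 \text{ and } D\geq2d-2\,.
\end{equation}

In the range of~\eqref{known}, the bound on the diameter after a failure costs no more than 2-connectedness does. For $D<2d-2$, the sharp results known to us concern particular small parameters. See Murty~\cite{Murty} for diameter~2, Caccetta~\cite{Caccetta} for diameter~4, and Usami~\cite{Usami} for $D=6$. Usami's bound agrees with~\eqref{theta}, and it is natural to expect that \eqref{theta} is always the answer. As far as we know, this expectation goes back to Bollob\'as.

We will show that the answer is instead
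\begin{equation}
\label{answer}
\rho_V=\begin{cases}
d-\sqrt{8(2d-D)}+O(1) & \text{if } \tfrac32d+\sqrt d\leq D\leq 2d\,,\\[3pt]
\tfrac23D-\Theta(\sqrt D)+O(1) & \text{if } d\leq D<\tfrac32d+\sqrt d\,,
\end{cases}
\end{equation}
for $s=1$ and all large~$n$, with absolute implied constants (Theorem~\ref{t.vertex}). Together with~\eqref{known}, this gives
\[
f_V(n,d,D,1)=n+\bigl(1+O(d^{-1/2})\bigr)\frac{n}{\min\{d,2D/3\}}
\]
for every $D\geq d$. The graphs which achieve~\eqref{answer} are built from ladders with many long rungs and one short rung; see Figure~\ref{f.ladder}. Most of the work goes into proving that no graph does better.

For $s\geq2$, Theorem~\ref{t.several} determines the optimal excess up to a factor depending only on~$s$, for all $d\leq D$ and for both kinds of failure. The factor tends to~1 when $d$ and $D-d$ both grow.

Our results are asymptotic. We do not determine the bounded term in~\eqref{answer}. When $d=D$, we place the coefficient of $\sqrt D$ between $1.44$ and $1.5$, but we do not find its exact value.

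\subsection{Summary of the paper}
Section~\ref{s.prelim} fixes our conventions. In Section~\ref{s.hubs}, we show that an optimal graph is organized around a small set of hubs, and we deduce two simple bounds on its yield. These are enough for one failing edge, which is treated in Section~\ref{s.edge}.

Section~\ref{s.main} contains the main structural result. It says that long paths of 2-vertices can survive a vertex failure only with the support of much shorter paths, and it measures what this support costs. In Section~\ref{s.vertex}, we give the matching constructions and prove~\eqref{answer}. Section~\ref{s.several} treats $s\geq2$ and lists what remains open.

\section{Preliminaries}
\label{s.prelim}

\subsection{Graph theoretical conventions}
Graphs are finite and simple, and $n$ and $m$ are the numbers of vertices and edges of the graph at hand. The length of a path or walk is its number of edges. A disconnected graph has infinite diameter. We write $x_+$ for $\max\{x,0\}$, and we put
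\[
M_R=1+s+\dots+s^{R-1}\,.
\]

The parameters $d$, $D$ and $s$ are fixed first, and $n$ is then taken to be sufficiently large. The symbol $o(\cdot)$ refers to this limit. When we say \emph{tolerant} or \emph{optimal} without qualification, the statement applies to both kinds of failure.

Let $J$ be the graph obtained by joining $n-s-1$ independent vertices to all vertices of~$K_{s+1}$. Any two vertices of $J$ are linked by $s+1$ internally disjoint paths of length at most~2, so $J$ is tolerant. Hence every optimal graph has $m\leq(s+1)n$.

\subsection{Padding a tolerant graph}
Our constructions will consist of many copies of a fixed piece, so they exist only when $n$ lies in an arithmetic progression. The following lemma fills the gaps. Applied to a vertex of bounded degree, it adds a bounded number of edges and so changes the yield by~$o(1)$.

\begin{lem}
\label{l.pad}
Let $G$ be tolerant with minimum degree at least $s+1$, and let $G'$ be obtained by adding a vertex $v'$ with the same neighbors as a vertex $v$ of~$G$. Then $G'$ is tolerant with the same parameters.
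\end{lem}

\begin{proof}
The vertices $v$ and $v'$ are linked by $s+1$ internally disjoint paths of length~2. For any other pair, project $G'$ onto $G$ by identifying $v'$ with~$v$. Regard an edge of $G$ as deleted if at least one of its preimages is deleted, and a vertex of $G$ as deleted if all of its preimages are. This does not increase the number of deletions. A surviving path between the projections of the pair lifts to a surviving path of the same length between the pair itself.
\end{proof}

\section{Hub framework}
\label{s.hubs}

\subsection{Hubs and depth}
In a large sparse graph of bounded diameter, almost all pairs of vertices must communicate through vertices of high degree. Setting these vertices apart is a standard step in the subject; compare \cite{ERS,EGT,AGR}. We need the following form of it.

\begin{lem}
\label{l.hubs}
An optimal graph $G$ has a set $H$ of $o(n)$ vertices and an integer $R$, with $1\leq R\leq d/2$, such that the following hold.
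\begin{enumerate}
\item\label{hub1} Every vertex is at distance at most $R$ from~$H$.
\item\label{hub2} For every vertex $u$, there is a vertex $z$ at distance exactly $R$ from $H$ such that every $uz$-path of length at most $D$ meets~$H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\ceil{\log n}$ and $B=K^{D+1}$, and let $H_0$ be the set of vertices of degree at least~$K$. Then $|H_0|\leq 2m/K=o(n)$. Every ball of radius $D$ in $G-H_0$ has at most $B$ vertices. Since $n>B$, this shows that $H_0$ is nonempty.

Let $N_i$ be the number of vertices at distance at least $i$ from~$H_0$, so that $N_1=n-o(n)$ and $N_{d+1}=0$. If $N_i\leq B(N_{i+1}+1)$ for all $i\geq j$, where $j\geq1$, then $N_j\leq(B+1)^d=o(n)$. Hence there is a largest $R\in\{1,\dots,d\}$ for which
\begin{equation}
\label{gap}
N_R>B(N_{R+1}+1)\,,
\end{equation}
and it satisfies $N_{R+1}=o(n)$. Let $Z$ be the set counted by $N_{R+1}$, and put $H=H_0\cup Z$. Then \ref{hub1} holds.

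Given $u$, consider the balls of radius $D$ in $G-H_0$ around the vertices of $Z$ and, if $u\notin H_0$, around~$u$. By~\eqref{gap}, some vertex $z$ counted by $N_R$ lies in none of them. As $z\notin Z$, its distance from $H_0$ is~$R$. A shorter path from $z$ to $Z$ would avoid $H_0$ and would put $z$ in one of the balls. Thus $z$ has the properties in~\ref{hub2}.

Finally, apply \ref{hub2} to a vertex $u$ which is itself at distance $R$ from~$H$. A shortest $uz$-path meets $H$, so $2R\leq d$.
\end{proof}

\begin{dfn}[Hub and depth]
For each optimal graph, we fix $H$ and $R$ as in Lemma~\ref{l.hubs}. The vertices of $H$ are called \emph{hubs}. The \emph{depth} $\delta(v)$ of a vertex is its distance from~$H$.
\end{dfn}

\begin{cor}
\label{c.escape}
Let $G$ be optimal, let $u\notin H$, and let $x$ be a neighbor of~$u$. If $G$ is vertex-tolerant, then $G-x$ contains a path of length at most $D-R$ from $u$ to a hub. If $G$ is edge-tolerant, then $G-ux$ contains such a path.
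\end{cor}

\begin{proof}
Take $z$ as in Lemma~\ref{l.hubs}\ref{hub2}. We have $z\neq x$, since otherwise the edge $ux$ would be a $uz$-path avoiding~$H$. After the deletion there is still a $uz$-path of length at most~$D$. It meets $H$, and at least $R$ of its edges come after the first hub.
\end{proof}

\subsection{Two bounds on the yield}
The first bound below is a Moore-type count, and the second comes from an ear decomposition.

\begin{prop}
\label{p.simple}
Let $G$ be optimal.
\begin{enumerate}
\item\label{moore} The excess of $G$ is positive, and $\rho(G)\leq2M_R+o(1)$.
\item\label{ears} If $s=1$, then $\rho(G)\leq\min\{2R,D-R\}+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of part~\ref{moore}]
Let $n_i$ be the number of vertices of depth~$i$. Let $x_0$ be the sum of the degrees of the hubs, and for $i\geq1$ let $x_i$ be the sum of $\deg(v)-s-1$ over the vertices of depth~$i$. All $x_i$ are nonnegative. We have $n_1\leq x_0$, and $n_{i+1}\leq sn_i+x_i$ for $i\geq1$. Therefore
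\[
n-|H|=\sum_{i=1}^R n_i\leq M_R\sum_{i=0}^R x_i=M_R\bigl(2m-(s+1)(n-|H|)\bigr)\,,
\]
and the statement follows since $|H|=o(n)$.
\end{proof}

\begin{proof}[Proof of part~\ref{ears}]
The bound $2R$ is part~\ref{moore}. For the other bound, start with $W=H$. As long as $W$ is not the whole vertex set, choose an edge $xu$ with $x\in W$ and $u\notin W$. Follow the path of Corollary~\ref{c.escape} from $u$ until it first meets~$W$, and add its vertices to~$W$. If $j$ vertices are added, then $j\leq D-R$, and the number of edges within $W$ grows by at least $j+1$. There are at least $(n-|H|)/(D-R)$ steps, so this is a lower bound for $m-(n-|H|)$.
\end{proof}

\section{The optimal yield for one failing edge}
\label{s.edge}
Proposition~\ref{p.simple} is already sharp when a single edge may fail. This case is much easier than the vertex case, and we make no claim of novelty for it. We include it for comparison.

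\begin{prop}
\label{p.edge}
If $s=1$, then $\rho_E=\min\{2\floor{d/2},\floor{2D/3}\}+o(1)$.
\end{prop}

\begin{proof}
Let $q$ be the stated minimum. The integer $\min\{2R,D-R\}$ is at most $2\floor{d/2}$, and it is also at most $\frac13\cdot2R+\frac23(D-R)=\frac23D$. Hence $\rho_E\leq q+o(1)$.

If $q=1$, the graph $J$ attains this bound. If $q\geq2$, take many cycles of length $q+1$ which share a single vertex. The yield is $q+o(1)$, and the diameter is $2\ceil{q/2}\leq d$. After an edge is deleted, the diameter is at most $q+\ceil{q/2}\leq D$. Lemma~\ref{l.pad} covers the remaining values of~$n$.
\end{proof}

\section{Main structural result}
\label{s.main}
Throughout this section, $G$ is an optimal vertex-tolerant graph with $s=1$. We put
\[
\Delta=4R-D\qquad\text{and}\qquad\tau=50\sqrt\Delta\,,
\]
and we assume that $\Delta\geq10^6$. Since $2R\leq D$, we then have
\begin{equation}
\label{sizes}
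20\tau\leq\Delta\leq2R\,.
\end{equation}

The idea is as follows. A yield close to $2R$ requires most of $G$ to consist of paths of about $2R$ vertices of degree~2. No two such paths can end at the same vertex, since deleting that vertex would create a distance of about $4R>D$. The paths must therefore be attached at distinct vertices, and all but $o(n)$ of these are not hubs. We will show that nearly all of the attachments lie along supporting paths which are about $\Delta$ vertices shorter than they could otherwise be. If a supporting path carries $t$ attachments, their depths add up to at least about $t^2/2$. The cost per attachment is then at least about $\Delta/t+t/2\geq\sqrt{2\Delta}$.

\subsection{Stubs and strands}
For each $v\notin H$, choose a \emph{parent}, that is, a neighbor of depth $\delta(v)-1$. This defines a spanning forest rooted at the hubs. We let $T_v$ be the set consisting of $v$ and its descendants. The $m-n+|H|$ edges outside the forest are called \emph{links}.

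\begin{dfn}[Stub]
A \emph{stub} is a link together with one of its endvertices, at which the stub is said to be located. The depth $\delta(\sigma)$ of a stub $\sigma$ is the depth of that vertex. We order all stubs by increasing depth, breaking ties arbitrarily.
\end{dfn}

Since $G$ has minimum degree at least~2, each set $T_v$ with $v\notin H$ contains a stub.

\begin{dfn}[Strand, base and loss]
The \emph{strand} $S(\sigma)$ is the set of vertices $v\notin H$ such that $\sigma$ is the first stub in~$T_v$. If $S(\sigma)$ is nonempty, it is a path which starts at the vertex of $\sigma$ and proceeds through successive parents, and the \emph{base} $b(\sigma)$ is the parent of its last vertex. If $S(\sigma)$ is empty, then $b(\sigma)$ is the vertex of~$\sigma$. The \emph{loss} of $\sigma$ is
\begin{equation}
\label{loss}
\lambda(\sigma)=R-|S(\sigma)|=\delta(b(\sigma))+\bigl(R-\delta(\sigma)\bigr)\,.
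\end{equation}
\end{dfn}

Both terms on the right of~\eqref{loss} are nonnegative. The nonempty strands partition the non-hubs, so with $N=2(m-n+|H|)$ denoting the number of stubs,
\begin{equation}
\label{count}
n-|H|=RN-\sum_\sigma\lambda(\sigma)\,.
\end{equation}
Our aim is thus to show that the average loss is large.

\begin{lem}
\label{l.base}
A vertex $v\notin H$ is the base of exactly $\deg(v)-2$ stubs, and $T_v$ contains at least $\deg(v)-1$ stubs.
\end{lem}

\begin{proof}
List the stubs located at $v$, together with the first stub of $T_c$ for each child $c$ of~$v$. The list has $\deg(v)-1$ members. The first of them has $v$ in its strand, and the others are exactly the stubs with base~$v$.
\end{proof}

\subsection{Long chains and their pins}

\begin{dfn}[Heavy stub and clean link]
A stub is \emph{heavy} if its loss is at least~$\tau$, and \emph{light} otherwise. A link is \emph{clean} if both of its stubs are light and neither of their strands contains the base of a heavy stub. The stubs of a clean link are also called clean.
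\end{dfn}

Let $\sigma$ be a clean stub. By~\eqref{loss}, it has depth greater than $R-\tau$, and its base has depth less than~$\tau$. By Lemma~\ref{l.base}, a vertex of degree at least~3 in $S(\sigma)$ is the base of some stub. That stub is light, so this vertex also has depth less than~$\tau$. Moreover, $b(\sigma)$ is a hub or has degree at least~3.

\begin{dfn}[Pin and long chain]
Starting from the vertex of a clean stub $\sigma$, follow parents until reaching a hub or a vertex of degree at least~3. The vertex reached is the \emph{pin} of~$\sigma$. A clean link together with the two paths to its pins is a \emph{long chain}.
\end{dfn}

By the above, the pin of $\sigma$ has depth less than~$\tau$, and it either lies in $S(\sigma)$ or equals $b(\sigma)$. The interior vertices of a long chain are non-hubs of degree~2, and different long chains have disjoint interiors. If a long chain has pins $p$ and $p'$ and has $q$ interior vertices, then
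\begin{equation}
\label{chain}
2R-4\tau<q\leq2R-\delta(p)-\delta(p')\,.
\end{equation}
We have $p\neq p'$, because $G-p$ is connected.

\begin{lem}\label{l.pins}\leavevmode
\begin{enumerate}
\item\label{pin1} If a long chain has pins $p$ and $p'$ and has $q$ interior vertices, then $G-p$ contains a path of length at most $D-R-q$ from $p'$ to a hub. In particular, $q\leq D-R-\delta(p')$.
\item\label{pin2} Different clean stubs have different pins.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be the neighbor of $p$ on the chain. In $G-p$, every path from $u$ to a vertex outside the interior of the chain begins with the $q$ edges which lead to~$p'$. Part~\ref{pin1} now follows from Corollary~\ref{c.escape}.

Suppose that $p$ is also a pin of a second long chain, with $q'$ interior vertices. The neighbors of $p$ on the two chains are at distance at least $q+q'$ in $G-p$. But \eqref{sizes} and \eqref{chain} give
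\begin{equation}
\label{two}
q+q'>4R-8\tau>D\,.
\end{equation}
This contradiction proves part~\ref{pin2}.
\end{proof}

We call a stub \emph{shallow} if its depth is less than $R-\Delta+7\tau$. A shallow stub has loss greater than $\Delta-7\tau$, so it is heavy. The strands of shallow stubs are the supporting paths mentioned above, and the next lemma shows that they are unavoidable.

\begin{lem}
\label{l.support}
Let $p\notin H$ be a pin, and suppose that $T_p$ contains another pin. Then $p$ lies in the strand of a shallow stub.
\end{lem}

\begin{proof}
Let $w$ be the other pin, let $c$ be the child of $p$ with $w\in T_c$, and let $\eta$ be the least depth of a stub in~$T_c$. It suffices to show that $\eta<R-\Delta+7\tau$, since the first stub of $T_p$ has depth at most~$\eta$.

In $G-p$, every edge which leaves $T_c$ is a link. The depth changes by at most one along an edge. Hence a path in $G-p$ between $v\in T_c$ and $v'\notin T_c$ has length at least
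\begin{equation}
\label{detour}
2\eta-\delta(v)-\delta(v')\,.
\end{equation}
Let $Q$ be the long chain with pin~$p$. Let $p'$ be its other pin and $q$ its number of interior vertices. Note that $D-3R=R-\Delta$.

\emph{Case 1:} $p'\in T_c$. There is no hub in $T_c$, so \eqref{detour} applies to the path of Lemma~\ref{l.pins}\ref{pin1}. This gives
\[
2\eta-\tau<D-R-q<R-\Delta+4\tau\,,
\]
and hence $\eta\leq2\eta<R-\Delta+5\tau$.

\emph{Case 2:} $p'\notin T_c$. Then $w$ is a pin of a long chain $Q'\neq Q$. Let $w'$ be its other pin and $q'$ its number of interior vertices. By Lemma~\ref{l.pins}\ref{pin2}, all of $Q'$ lies in $G-p$. Let $\alpha$ be the distance from $p'$ to $w$ in $G-p$. By~\eqref{detour}, we have $\alpha>2\eta-2\tau$.

Let $u$ be the neighbor of $p$ on~$Q$. Its distance from $w$ in $G-p$ is $q+\alpha\leq D$, so $\alpha<q'$ by~\eqref{two}. Put $j=\ceil{(q'-\alpha)/2}$, and let $v$ be the interior vertex of $Q'$ which lies $j$ edges from~$w$ along~$Q'$. A $uv$-path in $G-p$ begins by following $Q$ to~$p'$, and it ends by following $Q'$ from $w$ or from~$w'$. Therefore
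\[
D\geq q+\min\{\alpha+j,\;q'+1-j\}\geq q+\frac{q'+\alpha}{2}>3R+\eta-7\tau\,,
\]
which is the required inequality.
\end{proof}

\subsection{Counting the losses}
Put $a=3R-D$, which may have either sign, and define the increasing function
\[
\psi(x)=\max\Bigl\{x,\frac{a+x}{2}\Bigr\}\,.
\]

\begin{lem}
\label{l.psi}
If a long chain has $q$ interior vertices and its pins have depths $i$ and~$j$, then $2R-q\geq\psi(i)+\psi(j)$.
\end{lem}

\begin{proof}
Let $i\leq j$. We have $2R-q\geq i+j$ by~\eqref{chain}, which settles the case $a\leq i$. We also have $2R-q\geq a+j$ by Lemma~\ref{l.pins}\ref{pin1}. If $i\leq a\leq j$, then $\psi(i)+\psi(j)=(a+i)/2+j\leq a+j$. If $j\leq a$, then $\psi(i)+\psi(j)=a+(i+j)/2\leq a+j$.
\end{proof}

\begin{thm}
\label{t.main}
Let $G$ be an optimal vertex-tolerant graph with $s=1$ and $\Delta=4R-D\geq10^6$. Suppose that $0\leq\kappa\leq4\sqrt\Delta$ and that
\begin{equation}
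\label{budget}
\int_0^\infty\bigl(\kappa-\psi(x)\bigr)_+\,dx\leq\Delta-400\sqrt\Delta\,.
\end{equation}
Then $\rho(G)\leq2R-2\kappa+o(1)$.
\end{thm}

\begin{proof}
Let $h$ be the number of heavy stubs and $h'$ the number of shallow stubs. Call a clean stub \emph{supported} if its pin $p$ is not a hub and $T_p$ contains another pin. Call a link \emph{good} if it is clean and both of its stubs are supported, and \emph{bad} otherwise. We bound the sum of $\kappa-\lambda(\sigma)$ separately over the stubs of good links and of bad links. Note that the right side of~\eqref{budget} equals $\Delta-8\tau$.

\emph{Good links.} By Lemma~\ref{l.support}, the pin of a supported stub $\sigma$ lies in the strand of a shallow stub. Since $\sigma$ is light, the pin is not in $S(\sigma)$, so it equals $b(\sigma)$. The interior of the long chain of a good link is therefore exactly the union of its two strands. Its two losses add up to $2R-q$, and Lemma~\ref{l.psi} gives
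\[
\sum_{\text{good}}\bigl(\kappa-\lambda(\sigma)\bigr)\leq\sum_p\bigl(\kappa-\psi(\delta(p))\bigr)\,,
\]
where $p$ runs over the pins of good links. These pins are distinct, and they lie in the strands of the $h'$ shallow stubs. A strand has at most one vertex of each positive depth. Since $\psi$ is increasing, \eqref{budget} gives
\begin{equation}
\label{good}
\sum_{\text{good}}\bigl(\kappa-\lambda(\sigma)\bigr)\leq h'\sum_{i\geq1}\bigl(\kappa-\psi(i)\bigr)_+\leq(\Delta-8\tau)h'\,.
\end{equation}

\emph{Bad links.} A heavy stub prevents at most two links from being clean, namely its own link and the link which has its base in a strand. Hence at most $2h$ links, and at most $4h$ stubs, are not clean.

Next we count the clean stubs which are not supported. By Lemma~\ref{l.pins}\ref{pin2}, at most $|H|$ of them have a hub as their pin. Let $\sigma$ be one of the others, with pin~$p$. As $\deg(p)\geq3$, the set $T_p$ contains a stub $\sigma'\neq\sigma$. If $\sigma'$ were clean, its pin would lie in $T_p$ and would differ from~$p$, so $\sigma$ would be supported. Thus $\sigma'$ is not clean. The sets $T_p$ obtained in this way are disjoint, because each contains only one pin. Hence there are at most $4h$ such stubs~$\sigma$.

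It follows that there are at most $6h+|H|$ bad links, and all heavy stubs belong to them. The losses of the heavy stubs add up to at least $\tau h+(\Delta-8\tau)h'$. Using $12\kappa\leq\tau$, we obtain
\begin{equation}
\label{bad}
\sum_{\text{bad}}\bigl(\kappa-\lambda(\sigma)\bigr)\leq\kappa\bigl(12h+2|H|\bigr)-\tau h-(\Delta-8\tau)h'\leq2\kappa|H|-(\Delta-8\tau)h'\,.
\end{equation}

Adding \eqref{good} and \eqref{bad} shows that the total loss is at least $\kappa N-2\kappa|H|$. Insertion into~\eqref{count} gives $n\leq2(R-\kappa)(m-n)+o(n)$, which proves the theorem.
\end{proof}

\section{The optimal yield for one failing vertex}
\label{s.vertex}

\subsection{Ladders}
The proof of Theorem~\ref{t.main} shows what a good graph should look like. It should have a short supporting path, with one long chain attached at each of the first few depths. The following graphs have this form.

\begin{dfn}[Ladder graph]
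Let $t\geq1$, and let $\ell_1,\dots,\ell_t$ be integers with $\ell_i\geq2i+1$. A \emph{ladder} of type $(\ell_1,\dots,\ell_t)$ consists of two disjoint paths $x_0x_1\cdots x_t$ and $y_0y_1\cdots y_t$, called \emph{rails}, and for each $i\in\{1,\dots,t\}$ an $x_iy_i$-path of length $\ell_i-2i$ with new interior vertices, called \emph{rung}~$i$. A \emph{ladder graph} consists of at least two ladders of the same type which share only $x_0$ and~$y_0$, together with the edge~$x_0y_0$.
\end{dfn}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.5cm,y=1cm]
\draw (0,1)--(5,1) (0,-1)--(5,-1) (0,1)--(0,-1);
\foreach \i in {1,2,3,4}{\draw[very thick] (\i,1) to[bend left=35] (\i,-1);}
\draw[thick,dashed] (5,1)--(5,-1);
\foreach \i in {0,...,5}{
  \fill (\i,1) circle (2pt) node[above] {$x_{\i}$};
  \fill (\i,-1) circle (2pt) node[below] {$y_{\i}$};}
\end{tikzpicture}
\caption{A ladder with $t=5$, together with the edge $x_0y_0$. The thick curves are long rungs and the dashed line is a short rung. When $x_i$ is deleted, the short rung gives the later rungs a second way to reach~$y_0$.}
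\label{f.ladder}
\end{figure}

Every vertex other than $x_0$ and $y_0$ lies on exactly one rung. A ladder therefore contributes $\sum_i(\ell_i-2i+1)=\sum_i\ell_i-t^2$ vertices, and it contributes $t$ more edges than vertices. The yield of a large ladder graph is thus
\begin{equation}
\label{yield}
\frac{\ell_1+\dots+\ell_t}{t}-t+o(1)\,.
\end{equation}
For $t=1$, a ladder graph is a theta graph.

\begin{lem}
\label{l.ladder}
Let $\Lambda=\max_i\ell_i$. A ladder graph is vertex-tolerant with parameters $(d,D,1)$ if the following hold.
\begin{enumerate}[label=\normalfont(L\arabic*),ref=(L\arabic*)]
\item\label{L1} $\Lambda\leq d$ and $\Lambda<D$.
\item\label{L2} $\ell_j+\ell_t-2j\leq D$ for $1\leq j\leq t$.
\item\label{L3} $\ell_i-i-1+\ceil{\Lambda/2}\leq D$ for $1\leq i\leq t$.
\item\label{L4} $\ell_i-3i-j-1+\floor{(\ell_j+\ell_t)/2}\leq D$ for $1\leq i<j\leq t$.
\end{enumerate}
\end{lem}

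\begin{proof}
In each ladder, let \emph{route} $i$ be the $x_0y_0$-path which follows the rails and rung~$i$. It has length~$\ell_i$. Any two vertices lie on a closed walk made of two routes, so the diameter is at most $\Lambda\leq d$. A route and the edge $x_0y_0$ form a cycle. Hence, after a deletion, every vertex on an intact route is within distance $\ceil{\Lambda/2}\leq D/2$ of both $x_0$ and~$y_0$.

For $0\leq i<j\leq t$, consider the closed walk which goes from $y_i$ along the rail to~$y_j$, then along rung~$j$, along the rail to~$x_t$, along rung~$t$, and along the rail back to~$y_i$. It avoids $x_i$ and has length $\ell_j+\ell_t-2i-2j$. So after the deletion of~$x_i$, every vertex on rung $j$ is within distance
\begin{equation}
\label{later}
\floor{(\ell_j+\ell_t)/2}-i-j
\end{equation}
of~$y_i$. By~\ref{L2}, it is then within distance $D/2$ of~$y_0$.

By the symmetry between the rails, there are three cases for the deleted vertex.

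\emph{Case 1:} The deleted vertex is $x_0$. By \eqref{later} with $i=0$, every remaining vertex is within distance $D/2$ of~$y_0$.

\emph{Case 2:} The deleted vertex is $x_i$ in some ladder, where $i\geq1$. Call rung $i$ of that ladder broken. A vertex outside the broken rung lies on an intact route or on a later rung of the same ladder, so it is within distance $D/2$ of~$y_0$. Two remaining vertices of the broken rung are at distance less than~$\Lambda$. Finally, a vertex of the broken rung is within distance $\ell_i-2i-1$ of $y_i$, and within distance $\ell_i-i-1$ of~$y_0$. It is therefore within distance $D$ of every vertex on an intact route by~\ref{L3}, and of every vertex on a later rung by \eqref{later} and~\ref{L4}.

\emph{Case 3:} The deleted vertex is an interior vertex of rung $i$ in some ladder. All other routes are intact. Route $i$ falls into two paths, attached at $x_0$ and~$y_0$, each of length at most $\ell_i-i-2$. Together with $x_0y_0$, they form a path of length less than~$\Lambda$. Their vertices are within distance $D$ of all other vertices by~\ref{L3}.
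\end{proof}

\begin{exmp}
Let $d\geq20$ and $D=27$. The type $(18,20,11)$ satisfies \ref{L1} through~\ref{L4}. Each ladder contributes 40 vertices and 43 edges, so the yield tends to $40/3$. By~\eqref{theta}, theta graphs only reach~13.
\end{exmp}

\subsection{Matching the two bounds}

\begin{thm}
\label{t.vertex}
There is an absolute constant $C$ such that the following hold for $s=1$, for all $2\leq d\leq D$, and for all sufficiently large~$n$.
\begin{enumerate}
\item\label{va} If $\frac32d+\sqrt d\leq D\leq2d$, then
\[
\Bigl|\rho_V-\bigl(d-\sqrt{8(2d-D)}\bigr)\Bigr|\leq C\,.
\]
\item\label{vb} If $D<\frac32d+\sqrt d$, then
\[
\tfrac23D-2.3\sqrt D-C\leq\rho_V\leq\tfrac23D-1.44\sqrt D+C\,.
\]
\item\label{vc} If $d\geq\frac23D+\frac12\sqrt D$, then the coefficient $2.3$ in part~\ref{vb} can be replaced by~$1.5$.
\end{enumerate}
\end{thm}

In the proof, all implied constants are absolute, and we use Lemma~\ref{l.pad} without further mention. Since $0<\rho_V\leq D+o(1)$, we may assume that $D$ exceeds any given absolute constant.

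\begin{proof}[Proof of part~\ref{va}]
For the upper bound, consider an optimal graph and put $\Delta=4R-D$. If $\Delta\geq10^6$, let $\kappa=(2\Delta-800\sqrt\Delta)^{1/2}=\sqrt{2\Delta}-O(1)$. As $\psi(x)\geq x$, the integral in~\eqref{budget} is at most $\kappa^2/2$, so Theorem~\ref{t.main} applies. If $\Delta<10^6$, use the bound $2R$ of Proposition~\ref{p.simple}. In both cases,
\[
\rho_V\leq\frac D2+g(\Delta)+O(1)\,,\qquad\text{where } g(x)=\frac x2-\sqrt{8x_+}\,.
\]
The function $g$ is at most $0$ on $(-\infty,8]$, at least $-4$ on $[0,\infty)$, and increasing on $[8,\infty)$. Consequently,
\begin{equation}
\label{mono}
\rho_V\leq\frac D2+g(y)+O(1)\qquad\text{whenever } y\geq\max\{\Delta,0\}\,.
\end{equation}
Since $2R\leq d$, we may take $y=2d-D$. This gives the upper bound.

For the lower bound, keep $y=2d-D$ and let $t=\max\{1,\floor{\sqrt{2y}}\}$. Put $\ell_i=d$ for $i<t$, and put $\ell_t=d-2y=2D-3d$. Our assumptions give $\ell_t\geq2\sqrt d$ and $\sqrt{2y}<\sqrt d-1$, so $\ell_i\geq2i+1$ for all~$i$. Conditions \ref{L1} and \ref{L3} hold because $\Lambda\leq d$ and $3d/2\leq D$. Condition~\ref{L2} holds because $d+\ell_t=2D-2d\leq D$, and \ref{L4} holds because $d+(d+\ell_t)/2=D$. By~\eqref{yield},
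\[
\rho_V\geq d-\frac{2y}{t}-t-o(1)=d-\sqrt{8y}-\frac{(\sqrt{2y}-t)^2}{t}-o(1)\geq d-\sqrt{8y}-1-o(1)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part~\ref{vb}]
For the lower bound, let $d'=\floor{\frac23(D-\sqrt D)}$. Then $d'\leq d$, and the pair $(d',D)$ is in the range of part~\ref{va}, with $2d'-D\leq D/3$. A graph which is tolerant for $d'$ is tolerant for~$d$. Hence
\[
\rho_V\geq\tfrac23D-\Bigl(\tfrac23+\sqrt{8/3}\Bigr)\sqrt D-O(1)\,,
\]
and $\frac23+\sqrt{8/3}<2.3$.

For the upper bound, consider an optimal graph, and let $\Delta=4R-D$ and $a=3R-D$ as before. Then $\Delta=(D+4a)/3$. Define $\gamma>0$ by
\[
\frac{9}{56}\gamma^2=\frac D3-400\sqrt{D/3}\,.
\]
We have $\gamma=\sqrt{56D/27}-O(1)$ and $\sqrt{56/27}>1.44$. It therefore suffices to show that $\rho_V\leq\frac23D-\gamma+O(1)$.

\emph{Case 1:} $a\leq0$. Then $\Delta\leq D/3$, and \eqref{mono} with $y=D/3$ gives $\rho_V\leq\frac23D-\sqrt{8D/3}+O(1)$. This is enough, since $8/3>56/27$.

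\emph{Case 2:} $a\geq3\gamma$. Then $D-R=\frac23D-\frac13a\leq\frac23D-\gamma$, and we apply Proposition~\ref{p.simple}\ref{ears}.

\emph{Case 3:} $0<a<3\gamma$. Here $\Delta\geq D/3\geq10^6$, so $\frac9{56}\gamma^2\leq\Delta-400\sqrt\Delta$. Let $\kappa=\gamma/2+a/3$. Then $a/2<\kappa<\frac32\gamma<4\sqrt\Delta$. If $a\leq\kappa$, the integral in~\eqref{budget} equals
\[
\frac{\kappa^2}{2}-\frac{a^2}{4}=\frac9{56}\gamma^2-\frac7{36}\Bigl(a-\frac37\gamma\Bigr)^2\,.
\]
If $a>\kappa$, that is, if $a>\frac34\gamma$, the integral equals
\[
\Bigl(\kappa-\frac a2\Bigr)^2=\Bigl(\frac\gamma2-\frac a6\Bigr)^2<\frac9{64}\gamma^2\,.
\]
Either way \eqref{budget} holds. Theorem~\ref{t.main} gives $\rho_V\leq2R-2\kappa+o(1)=\frac23D-\gamma+o(1)$.
\end{proof}

\begin{proof}[Proof of part~\ref{vc}]
Let $E=2\floor{D/3}$, $k=\floor{\frac29\sqrt D}$ and $t=4k$. We use ladders whose routes have different lengths:
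\[
\ell_i=E+\min\{3i-3k,\;i-k,\;2k\}\quad\text{for } i<t\,,\qquad\ell_t=8k+1\,.
\]
As $D$ is large, $\ell_i\geq2i+1$ for all~$i$. We have $\Lambda=E+2k\leq d$ and $\Lambda+\ell_t\leq D$, which gives \ref{L1} and~\ref{L2}. For every $i$, including $i=t$,
\[
\ell_i-i\leq E-k\,,\qquad\ell_i-3i\leq E-3k\,,\qquad\ell_i-2i\leq E-2k\,,
\]
where the third inequality is the average of the first two. The left side of \ref{L3} is thus less than $(E-k)+(E/2+k)\leq D$. The left side of \ref{L4} is less than
\[
(E-3k)+\Bigl\lfloor\frac{(E-2k)+(8k+1)}{2}\Bigr\rfloor=\frac32E\leq D\,.
\]
So Lemma~\ref{l.ladder} applies.

Summing the minimum in the definition of $\ell_i$ over $i\leq k$, over $k<i\leq3k$ and over $3k<i<4k$ gives $-\frac32k^2$, $2k^2$ and $2k^2$, respectively, each up to~$O(k)$. Hence $\sum_i\ell_i=(t-1)E+\frac52k^2+O(k)$. By~\eqref{yield},
\[
\rho_V\geq E-\frac{E}{4k}-\frac{27}{8}k-O(1)=\frac23D-\frac32\sqrt D-O(1)\,.\qedhere
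\]
\end{proof}

\begin{rmk}
By Proposition~\ref{p.edge} and Theorem~\ref{t.vertex}, a failing vertex and a failing edge cost the same to first order. They differ in the second term, since $\rho_E-\rho_V=\sqrt{8(2d-D)}+O(1)$ in the range of part~\ref{va}.
\end{rmk}

\section{Results and questions for \texorpdfstring{$s\geq2$}{s>=2}}
\label{s.several}

\subsection{Pruned trees}
The proof of Proposition~\ref{p.simple}\ref{moore} uses only the diameter and the minimum degree. We now show that for $s\geq2$, tolerance costs very little beyond this.

The bound is approached by complete $s$-ary trees which hang from a hub and are connected to each other at their leaves. In such a graph, a vertex near a root needs a detour of length about $2R$ when its parent fails. We shorten these detours to about $R$ by ending a small proportion of the branches early.

\begin{lem}
\label{l.tree}
Let $s\geq2$, $k\geq1$ and $R\geq k+1$. There is a rooted tree $T$ of height at most $R-1$, in which every non-leaf has $s$ children, with the following properties. Here $|w|$ denotes the distance from $w$ to the root.
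\begin{enumerate}
\item\label{tr1} $T$ has at least $(1-2^{-k})M_R$ vertices.
\item\label{tr2} The leaves of $T$ are the leaves of a family of disjoint complete $s$-ary subtrees of height~$k$, called \emph{bushes}.
\item\label{tr3} For every non-leaf $v$ and every child $c$ of $v$, there is a descending path from $v$ through $c$ to a leaf $w$ whose length is at most $R+2k+1-|w|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=R-1-k$, and consider the words of length at most $\ell$ over $\{1,\dots,s\}$. Let $r(w)$ be the number of consecutive ones at the end of the word~$w$. Call $w$ \emph{terminal} if $|w|=\ell$ or $|w|+r(w)\geq\ell+k$. Let $T_0$ be the tree of words with no terminal proper prefix, rooted at the empty word. We obtain $T$ by making each leaf of $T_0$ the root of a bush. Then \ref{tr2} holds.

Take a uniformly random word of length $R-1$. Its prefix of length $i<\ell$ is terminal with probability at most $s^{-(\ell+k-i)}$, and these probabilities add up to less than $s^{-k}\leq2^{-k}$. If none of these prefixes is terminal, then all prefixes of the word belong to~$T$. Hence $T$ has at least $(1-2^{-k})s^j$ vertices on each level $j\leq R-1$, which proves~\ref{tr1}.

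If $v$ lies in a bush, then any descending path through $c$ to a leaf satisfies~\ref{tr3}. Otherwise, append ones to $c$ until a terminal word $w_0$ is reached, and let $j\geq0$ be the number of ones appended. We claim that $|w_0|+j\leq R$. This is clear if $j=0$. If $j\geq1$, the parent of $w_0$ is not terminal, so $(|w_0|-1)+(j-1)\leq\ell+k-1=R-2$. Now descend from $w_0$ to a leaf $w$ of its bush. The path from $v$ has length $1+j+k$, and $|w|=|w_0|+k$. This proves~\ref{tr3}.
\end{proof}

\begin{prop}
\label{p.several}
Let $s\geq2$, $k\geq1$ and $R\geq k+1$, and suppose that $2R\leq d$ and $2R+8k+8\leq D$. Then there are $n$-vertex graphs which are both vertex-tolerant and edge-tolerant, and whose excess is at most
\[
\frac{1+4s2^{-k}}{1-2^{-k}}\cdot\frac{n}{2M_R}+o(n)\,.
\]
\end{prop}

\begin{proof}
Let $T$ be as in Lemma~\ref{l.tree}. Give each leaf $s$ \emph{ports}, and let $\Omega$ be the set of all ports. We identify the ports with the standard basis of $\mathbb F_2^\Omega$. Take one copy of $T$ for each $X\in\mathbb F_2^\Omega$. For each port $\omega$ of a leaf $w$, and each~$X$, join the vertex $w$ of copy $X$ to the vertex $w$ of copy $X+\omega$. In the resulting graph~$A$, the roots have degree $s$ and all other vertices have degree $s+1$.

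A bush has $s^{k+1}\geq(s+1)2^{k-1}$ ports. We can therefore choose a linear map $\varphi\colon\mathbb F_2^\Omega\to\mathbb F_2^{k-1}$ which takes every value on at least $s+1$ ports of every bush. Call copy $X$ \emph{special} if $\varphi(X)=0$. The proportion of special copies is $2^{1-k}$.

Now take many disjoint copies of $A$ and a clique $h_0,\dots,h_s$. Join $h_0$ to every root, and join $h_1,\dots,h_s$ to every root of a special copy. Each copy of $T$ contributes $\frac12$ to the excess, and a special copy contributes a further~$s$. By Lemma~\ref{l.tree}\ref{tr1} and Lemma~\ref{l.pad}, the excess is as stated. Every vertex is within distance $R$ of~$h_0$, so the diameter is at most~$d$.

Consider a vertex $v$ in copy~$X$. If $v$ is a leaf, let $\omega_1,\dots,\omega_s$ be its ports. Otherwise, apply Lemma~\ref{l.tree}\ref{tr3} to each child of~$v$, and let $\omega_1,\dots,\omega_s$ be ports of the $s$ leaves obtained. For each $i$, choose a port $\omega_i'\notin\{\omega_1,\dots,\omega_s\}$ in the bush of $\omega_i$ such that $\varphi(\omega_i')=\varphi(X+\omega_i)$. Then the $2s+1$ copies
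\[
X\,,\qquad X+\omega_i\,,\qquad X+\omega_i+\omega_i'\qquad(1\leq i\leq s)
\]
are distinct, and those of the last kind are special.

Let $P_i$ be the path which descends from $v$ to the leaf of~$\omega_i$, crosses to copy $X+\omega_i$, moves within the bush to the leaf of~$\omega_i'$, crosses to copy $X+\omega_i+\omega_i'$, and ascends to the root. All leaves of a bush lie on the same level, so $P_i$ has length at most $(R+2k+1)+2+2k$. Let $P_0$ be the path from $v$ to the root of its own copy. The paths $P_0,\dots,P_s$ have only $v$ in common. Put $L=R+4k+4$, so that $2L\leq D$.

Suppose that at most $s$ vertices other than $v$ are deleted. If $h_0$ survives, then so does one of $P_0,\dots,P_s$, and $v$ is within distance $L$ of~$h_0$. If $h_0$ is deleted, then some $h_j$ survives, and so does one of $P_1,\dots,P_s$. Then $v$ is within distance $L$ of~$h_j$. The choice of $h_j$ does not depend on~$v$, and the surviving vertices of the clique are adjacent. Hence the diameter is at most~$2L$.

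Suppose instead that at most $s$ edges are deleted. The paths $P_0,\dots,P_s$ extend to $s+1$ edge-disjoint paths of length at most $L$ from $v$ to~$h_0$. Each $h_j$ with $j\geq1$ also has $s+1$ such paths, through roots of special copies. Again the diameter is at most~$2L$.
\end{proof}

\subsection{The optimal excess}

\begin{thm}
\label{t.several}
For each $s\geq2$ there is a constant $C_s$ with the following property. Let $2\leq d\leq D$ and $\mu=\min\{d,D-d\}$, and let $f$ be $f_V(n,d,D,s)$ or $f_E(n,d,D,s)$. Then, for sufficiently large~$n$,
\[
1-o(1)\leq\frac{2\bigl(s^{\floor{d/2}}-1\bigr)}{(s-1)n}\Bigl(f-\frac{(s+1)n}{2}\Bigr)\leq1+C_s2^{-\mu/8}\,.
\]
\end{thm}

\begin{proof}
The middle expression is the optimal excess multiplied by $2M_{\floor{d/2}}/n$, so the lower bound follows from Proposition~\ref{p.simple}\ref{moore}.

If $\mu\geq16$, the upper bound follows from Proposition~\ref{p.several} with $R=\floor{d/2}$ and $k=\floor{\mu/8}-1$. If $\mu<16$, we only need a bound which depends on $s$ alone. For $d\geq20$, apply Proposition~\ref{p.several} with $k=1$ and $R=\floor{d/2}-8$, and note that $M_{R+8}\leq2s^8M_R$. For $d<20$, use the graph~$J$.
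\end{proof}

When $D-d$ is bounded, Theorem~\ref{t.several} gives only the order of magnitude of the excess. This is the one range in which the first-order behavior as $d\to\infty$ is still unknown.

\begin{qst}
Fix $s\geq2$, the difference $D-d$ and the parity of~$d$. Does the middle expression in Theorem~\ref{t.several} converge when first $n$ and then $d$ tend to infinity, and if so, to what?
\end{qst}

For one failing vertex and $d=D$, what remains is the coefficient of the second term, which lies between $\sqrt{56/27}$ and $3/2$ by the proof of Theorem~\ref{t.vertex}.

\begin{qst}
For $s=1$ and $d=D$, is there a constant $c$ such that $(\frac23D-\rho_V)/\sqrt D$ tends to~$c$ when first $n$ and then $D$ tend to infinity, and what is its value?
\end{qst}

\end{document}
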